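\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\vs}{\mathbf s}
\newcommand{\vt}{\mathbf t}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\Cf}{C_{\mathrm f,0}}

\title{The Zero-Error Feedback Capacity of the Gelfand-Pinsker Channel
via a Linear Program}
\author{Claude}
\date{Autonomous unpublished manuscript}

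\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Bracher and Lapidoth's characterization of the
zero-error feedback capacity of a channel whose state sequence is known in
advance to the encoder. The capacity, when positive, is shown to be the
logarithm of the value of a linear program. A primal solution yields a list
code, whose list is resolved in a constant number of channel uses. A dual
solution yields the converse by induction on the blocklength. The same two
solutions provide a saddle point of the mutual-information formula, and with
it the bound on the auxiliary alphabet.
\end{abstract}

\section{Introduction}

Extending Shannon's work on state-less channels \cite{shannon}, Bracher and
Lapidoth \cite{BL} determined the zero-error feedback capacity of the
Gelfand-Pinsker channel \cite{GP}, that is, of the state-dependent discrete
memoryless channel (SD-DMC) with acausal state information (SI) at the
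encoder. They gave a condition for the capacity to be positive and a
min-max-min formula for its value. Variable-length codes were subsequently
studied in \cite{KWT}, where the fixed-length positivity condition is quoted
from \cite{BL}. We know of no proof of the result other than the original one.

That proof has several layers. A protocol for sending one bit establishes
positivity. The formula is achieved by some $\sqrt n$ blocks of feedback
coding, which rely on the method of types and a covering lemma, after which
the one-bit protocol conveys the remaining information and the types of the
states. The converse combines Csisz\'ar's sum identity with an inductively
chosen sequence of channel laws. A separate argument bounds the auxiliary
alphabet.

Here the entire result is derived from one linear program, whose variables are
weights on \emph{sets of outputs}. A single code with two phases proves both
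positivity and achievability, and neither the code nor the converse involves
types or entropies. Mutual information appears only at the end, when the value
of the program is matched with the formula. Apart from basic properties of
relative entropy, we use only linear-programming duality and the max-flow
min-cut theorem.

After fixing notation, we recall the state-less case and identify the ideas
that we borrow. The results are stated in Section~\ref{sec:results} and proved
in Section~\ref{sec:proofs}; Section~\ref{sec:summary} sums up.

\subsection{Notation and Terminology}

The channel $W(y|x,s)$ has finite input, state, and output alphabets $\cX$,
$\cS$, and $\cY$. Its states are IID, and each element of $\cS$ has positive
probability. Only the nonempty sets
\[
\cY_{x,s}=\{y\in\cY : W(y|x,s)>0\}
\]
will matter. As in \cite{BL}, $\mathscr P(W)$ is the family of transition laws
$V(y|x,s)$ for which $V(\cdot|x,s)$ vanishes outside $\cY_{x,s}$ for all $x$
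and $s$.

Logarithms are binary, $D(\cdot\|\cdot)$ is relative entropy, and tuples are
in boldface, with $y^i=(y_1,\dots,y_i)$. For a function $p$ on a finite set we
write $p(\cA)=\sum_{a\in\cA}p(a)$. If $p$ is a probability mass function (PMF)
and $K$ a transition law, then $p^n$ is the $n$-fold product of $p$, and $pK$
is the output PMF that $p$ induces through $K$.

\subsection{State-Less Channels}

Let $|\cS|=1$. Shannon \cite{shannon} proved that the capacity is positive iff
two of the sets $\cY_x$ are disjoint, in which case it is the logarithm of the
fractional packing number
\begin{equation}\label{eq:shannon}
\max\Bigl\{\sum_{x}\mu(x)\ :\ \mu\ge0,\
\sum_{x:\,y\in\cY_x}\mu(x)\le 1\ \ \forall\,y\in\cY\Bigr\}.
\end{equation}
Ahlswede \cite{ahlswede} showed that this logarithm equals
$\max_{P_X}\min_{P_{Y|X}\in\mathscr P(W)}I(X;Y)$. The formula of \cite{BL}
extends Ahlswede's expression, and our program extends \eqref{eq:shannon}. For
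state-less channels, a derivation of Ahlswede's identity from primal and dual
solutions can be found in Duan, Severini, and Winter \cite{DSW}.

\subsection{Connection to List Decoding}

Elias \cite{elias} showed that on a state-less channel all rates below the
logarithm of \eqref{eq:shannon} are achieved, without feedback, by zero-error
list codes of bounded list size. Our first phase extends his result to
channels with states. It does so by giving each message many random ways of
being sent, so that one of them suits the state sequence; this device is due
to Kuznetsov and Tsybakov \cite{KT} and to Gelfand and Pinsker \cite{GP}.

In the second phase the list is whittled down by pairwise comparisons, much as
at the end of Shannon's scheme. To make the comparisons possible, the states of
the second phase are encoded together with the message in the first. This idea
comes from \cite{BL}, as does the short argument showing that the positivity
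condition is necessary. Both are reproduced in full below.

\section{Problem Formulation and Results}\label{sec:results}

\begin{definition}
An $(n,\cM)$ zero-error feedback code with acausal SI is given by mappings
$f_i\colon\cM\times\cS^n\times\cY^{i-1}\to\cX$, $1\le i\le n$, and disjoint
sets $\cD_m\subseteq\cY^n$, $m\in\cM$, such that for all $m\in\cM$,
$\vs\in\cS^n$, and $\vy\in\cY^n$
\[
\Bigl(y_i\in\cY_{f_i(m,\vs,y^{i-1}),\,s_i}\ \ \forall\,i\Bigr)
\implies \vy\in\cD_m .
\]
The capacity $\Cf$ is the supremum of the rates $R$ for which such codes with
$\log|\cM|\ge nR$ exist for all large $n$.
\end{definition}

\subsection{The Bracher-Lapidoth Theorem}

For a finite set $\cU$, a PMF $P_S$, and a conditional PMF $P_{U,X|S}$, put
\begin{equation}\label{eq:Phi}
\Phi(P_S,P_{U,X|S})=
\min_{\substack{P_{Y|U,X,S}\colon\\
P_{Y|U=u,X,S}\in\mathscr P(W)\ \forall u\in\cU}}
I(U;Y)-I(U;S),
\end{equation}
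where $(S,U,X,Y)\sim P_S\times P_{U,X|S}\times P_{Y|U,X,S}$. The result to be
proved is the following.

\begin{theorem}[{\cite[Theorems 2.3 and 2.4]{BL}}]\label{th:BL}
The capacity $\Cf$ is positive iff
\begin{equation}\label{eq:pos}
\forall\,s,s'\in\cS\quad\exists\,x,x'\in\cX\quad\text{such that}\quad
\cY_{x,s}\cap\cY_{x',s'}=\emptyset .
\end{equation}
When it is positive,
\begin{equation}\label{eq:formula}
\Cf=\min_{P_S}\max_{P_{U,X|S}}\Phi(P_S,P_{U,X|S}),
\end{equation}
with $U$ ranging over arbitrary finite alphabets $\cU$. The right-hand side is
unaffected by requiring that $X$ be a function of $(U,S)$, that
$|\cU|\le|\cX|^{|\cS|}$, or both.
\end{theorem}

\subsection{A Linear Program}

For $\cA\subseteq\cY$ let
\[
\cF(\cA)=\{s\in\cS:\ \cY_{x,s}\subseteq\cA\text{ for some }x\in\cX\}
\]
be the set of states in which the encoder can force the output into $\cA$. Let
$\alpha$ be the largest $t$ for which the nonempty subsets $\cA$ of $\cY$ can
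be given weights $\mu(\cA)\ge0$ satisfying
\begin{align}
\sum_{\cA:\,y\in\cA}\mu(\cA)&\le1,\qquad y\in\cY,\label{eq:P1}\\
\sum_{\cA:\,s\in\cF(\cA)}\mu(\cA)&\ge t,\qquad s\in\cS.\label{eq:P2}
\end{align}
The maximum exists and $\alpha\ge1$: unit weight on $\cA=\cY$ achieves $t=1$,
and \eqref{eq:P1} confines every weight to $[0,1]$. With a single state it
suffices to put weight on the sets $\cY_x$, and $\alpha$ is then
\eqref{eq:shannon}.

We prove two statements about $\alpha$. The first concerns codes.

\begin{theorem}\label{th:coding}
If \eqref{eq:pos} holds, then $\Cf=\log\alpha>0$. Otherwise $\Cf=0$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:coding}.
\end{proof}

The second concerns only the function $\Phi$ and holds for every channel.

\begin{theorem}\label{th:saddle}
There are a PMF $\pi$ on $\cS$ and a conditional PMF $P^\star_{U,X|S}$, with
$|\cU|=|\cX|^{|\cS|}$ and with $X$ a function of $(U,S)$, such that
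\begin{equation}\label{eq:saddle}
\Phi(\pi,P_{U,X|S})\ \le\ \log\alpha\ \le\ \Phi(P_S,P^\star_{U,X|S})
\end{equation}
for every $P_S$ and every $P_{U,X|S}$ with a finite auxiliary alphabet.
\end{theorem}

\begin{proof}
See Section~\ref{sec:saddle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:BL}]
The positivity criterion is contained in Theorem~\ref{th:coding}. Now maximize
$\Phi$ over any family of conditional PMFs that includes $P^\star_{U,X|S}$. By
\eqref{eq:saddle}, the supremum is at least $\log\alpha$ for every $P_S$, and
for $P_S=\pi$ it equals $\log\alpha$ and is attained. The right-hand side of
\eqref{eq:formula} is therefore $\log\alpha$, with or without the
restrictions, and Theorem~\ref{th:coding} identifies it with $\Cf$ whenever
$\Cf>0$.
\end{proof}

The program also gives a second cardinality bound and makes examples easy to
evaluate. Neither fact is needed for Theorem~\ref{th:BL}; both are verified in
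Appendix~\ref{app:extra}.

\begin{remark}\label{re:card}
In Theorem~\ref{th:BL} the bound $|\cX|^{|\cS|}$ may be replaced by
$\min\{|\cX|^{|\cS|},\,|\cS|+|\cY|-1\}$.
\end{remark}

\begin{example}\label{ex:five}
Let $\cS=\cY=\mathbb Z_5$, and suppose there are two inputs, whose possible
outputs in state $s$ are $\{s+1,s+2\}$ and $\{s+3,s+4\}$. This is the channel
of \cite[Example~3.4]{BL}, whose zero-error capacity is shown there to vanish
without feedback. With feedback it is $\log(4/3)$.
\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{The Dual Program}

From now on $\mu$ is an optimal solution, so \eqref{eq:P1} and \eqref{eq:P2}
hold with $t=\alpha$. All lower bounds will come from $\mu$, and all upper
bounds involving $\alpha$ from the following pair of PMFs.

\begin{lemma}\label{le:dual}
There are PMFs $\pi$ on $\cS$ and $\nu$ on $\cY$ such that
\begin{equation}\label{eq:dual}
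\pi\bigl(\cF(\cA)\bigr)\le\alpha\,\nu(\cA),\qquad\cA\subseteq\cY .
\end{equation}
\end{lemma}

\begin{proof}
Attach multipliers $w(y)\ge0$ to \eqref{eq:P1} and $\pi(s)\ge0$ to
\eqref{eq:P2}. The dual program minimizes $w(\cY)$ subject to $\pi(\cS)=1$
(from the variable $t$) and $\pi(\cF(\cA))\le w(\cA)$ (from the variable
$\mu(\cA)$). A linear program with a finite optimum has the same optimal value
as its dual, and the dual optimum is attained \cite[Chapter~7]{schrijver}.
Hence some feasible pair has $w(\cY)=\alpha$, and we take $\nu=w/\alpha$. The
case $\cA=\emptyset$ is trivial, as $\cF(\emptyset)=\emptyset$.
\end{proof}

\subsection{A Proof of Theorem~\ref{th:coding}}\label{sec:coding}

The direct part rests on a list code that makes no use of feedback.

\begin{lemma}\label{le:list}
For every $0<R<\log\alpha$ there is a positive integer $L$ with the following
property. If $k$ is large enough and $|\cJ|\le2^{kR}$, then there are sets
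$\cD_j\subseteq\cY^k$, $j\in\cJ$, such that
\begin{enumerate}
\item[(i)] for all $j\in\cJ$ and $\vs\in\cS^k$, some $\vx\in\cX^k$ satisfies
$\cY_{x_1,s_1}\times\dots\times\cY_{x_k,s_k}\subseteq\cD_j$;
\item[(ii)] no $\vy\in\cY^k$ lies in more than $L$ of the sets $\cD_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $R'$ with $R<R'<\log\alpha$, and then $L$ with $L(R'-R)>\log|\cY|$. A
\emph{box} is a product $\cB=\cA_1\times\dots\times\cA_k$ of nonempty subsets
of $\cY$. Its weight is $\mu(\cB)=\prod_i\mu(\cA_i)\le1$, and it \emph{fits}
$\vs$ if $s_i\in\cF(\cA_i)$ for all $i$. Multiplying $k$ instances of
\eqref{eq:P1}, and likewise of \eqref{eq:P2}, gives
\begin{equation}\label{eq:boxes}
\sum_{\cB\ni\vy}\mu(\cB)\le1,\qquad
\sum_{\cB\text{ fits }\vs}\mu(\cB)\ge\alpha^k
\end{equation}
for all $\vy$ and $\vs$. Independently for each pair $(j,\cB)$, assign $\cB$
to $j$ with probability $2^{-kR'}\mu(\cB)$. Let $\cD_j$ be the union of the
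boxes assigned to $j$.

Property (i) holds for $(j,\vs)$ as soon as $j$ is assigned a box that fits
$\vs$. By \eqref{eq:boxes}, the inequality $1-\xi\le e^{-\xi}$, and the union
bound, (i) fails with probability at most
\[
2^{kR}\,|\cS|^k\,e^{-(\alpha2^{-R'})^k}.
\]
For fixed $\vy$ the events $\{\vy\in\cD_j\}$, $j\in\cJ$, are independent, and
by \eqref{eq:boxes} each has probability at most $2^{-kR'}$. A union bound
over $\vy$ and over the $L$-element subsets of $\cJ$ shows that (ii) fails
with probability at most
\[
|\cY|^k\,2^{kRL}\,2^{-kR'L}.
\]
By the choice of $R'$ and $L$ both bounds tend to zero, so for large $k$ some
assignment has both properties.
\end{proof}

\begin{proof}[Direct Part]
Assume \eqref{eq:pos}. Taking $s'=s$, we see that $|\cY|\ge2$ and that in
every state the encoder can avoid any prescribed output, because two disjoint
sets cannot both contain it. Thus $\cF(\cY\setminus\{y\})=\cS$ for all $y$.
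Giving each of these $|\cY|$ sets the weight $1/(|\cY|-1)$ shows that
\[
\alpha\ge\frac{|\cY|}{|\cY|-1}>1 .
\]

Fix $0<R<\log\alpha$, and take $L$ from Lemma~\ref{le:list}. For large $n$ let
$k=n-L$ and $|\cM|=\lfloor2^{kR}|\cS|^{-L}\rfloor$, and apply the lemma to the
set of \emph{labels} $\cJ=\cM\times\cS^L$. The \emph{true label} $j$ consists
of the message and the last $L$ states. The encoder knows it from the outset.

Phase~1 occupies the first $k$ channel uses. The encoder sends the $\vx$ that
(i) provides for $j$ and the first $k$ states. The list of all labels $j'$
with $Y^k\in\cD_{j'}$ then contains $j$, has at most $L$ entries by (ii), and
is known at both ends thanks to the feedback.

Phase~2 occupies the last $L$ channel uses, each of which removes one label
until only one is left. (Later inputs are arbitrary.) Let $j_1$ and $j_2$ be
the first two labels on the current list, in some fixed ordering of $\cJ$, and
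let $\sigma_1$ and $\sigma_2$ be the states that they specify for the current
channel use. By a rule agreed upon in advance, both ends use \eqref{eq:pos} to
select inputs $a_1,a_2$ with
\[
\cY_{a_1,\sigma_1}\cap\cY_{a_2,\sigma_2}=\emptyset .
\]
The encoder sends $a_1$ if $j=j_1$, and $a_2$ otherwise. Both ends then delete
$j_2$ if the output is in $\cY_{a_1,\sigma_1}$, and $j_1$ if it is not.

The true label is never deleted. If $j=j_1$, the state is $\sigma_1$ and the
output lies in $\cY_{a_1,\sigma_1}$. If $j=j_2$, the state is $\sigma_2$ and
the output lies in $\cY_{a_2,\sigma_2}$, hence outside $\cY_{a_1,\sigma_1}$.
In the remaining case $j$ is not at stake. The decoder therefore ends with the
single label $j$, which reveals the message. Since $L$ does not depend on $n$,
we have $\frac1n\log|\cM|\to R$, and so $\Cf\ge\log\alpha$.
\end{proof}

\begin{proof}[Converse Part]
Suppose first that \eqref{eq:pos} fails for the pair $s,s'$, and consider a
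code with two distinct messages $m,m'$. Let $\vs=(s,\dots,s)$ and
$\vs'=(s',\dots,s')$. We can choose successively
\[
y_i\in\cY_{f_i(m,\vs,y^{i-1}),\,s}\cap\cY_{f_i(m',\vs',y^{i-1}),\,s'},
\qquad i=1,\dots,n,
\]
because none of these intersections is empty. Then $\vy\in\cD_m\cap\cD_{m'}$,
a contradiction. Hence $\Cf=0$.

It remains to show that $\Cf\le\log\alpha$. For $\cD\subseteq\cY^n$ let
$\cF_n(\cD)$ be the set of $\vs\in\cS^n$ under which an encoder with feedback
can force the output sequence into $\cD$. That is, $\vs\in\cF_n(\cD)$ if there
are mappings $h_i\colon\cY^{i-1}\to\cX$, which may depend on $\vs$, such that
$\cD$ contains every $\vy$ satisfying $y_i\in\cY_{h_i(y^{i-1}),s_i}$ for all
$i$. We claim that
\begin{equation}\label{eq:tensor}
\pi^n\bigl(\cF_n(\cD)\bigr)\le\alpha^n\,\nu^n(\cD),\qquad\cD\subseteq\cY^n .
\end{equation}

For $n=1$ this is \eqref{eq:dual}. For $n\ge2$, $y\in\cY$, and
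$\vt\in\cS^{n-1}$, define
\[
\cD^{(y)}=\{\vy'\in\cY^{n-1}:(y,\vy')\in\cD\},\qquad
\cA(\vt)=\{y\in\cY:\vt\in\cF_{n-1}(\cD^{(y)})\}.
\]
Let $(s,\vt)\in\cF_n(\cD)$, and let $x$ be the first input of a forcing
encoder. Whichever $y\in\cY_{x,s}$ occurs first, this encoder goes on to force
the remaining outputs into $\cD^{(y)}$. Hence $\cY_{x,s}\subseteq\cA(\vt)$,
and so $s\in\cF(\cA(\vt))$. Consequently,
\begin{align*}
\pi^n\bigl(\cF_n(\cD)\bigr)
&\le\sum_{\vt}\pi^{n-1}(\vt)\,\pi\bigl(\cF(\cA(\vt))\bigr)\\
&\stackrel{(a)}{\le}\alpha\sum_{\vt}\pi^{n-1}(\vt)\,\nu\bigl(\cA(\vt)\bigr)\\
&\stackrel{(b)}{=}\alpha\sum_{y}\nu(y)\,
  \pi^{n-1}\bigl(\cF_{n-1}(\cD^{(y)})\bigr)\\
&\stackrel{(c)}{\le}\alpha^n\sum_y\nu(y)\,\nu^{n-1}(\cD^{(y)})
  =\alpha^n\,\nu^n(\cD),
\end{align*}
where $(a)$ is \eqref{eq:dual}, $(b)$ exchanges the order of summation, and
$(c)$ is the induction hypothesis. This proves \eqref{eq:tensor}.

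In a zero-error code $\cF_n(\cD_m)=\cS^n$ for every message $m$, so
\eqref{eq:tensor} gives $\nu^n(\cD_m)\ge\alpha^{-n}$. The decoding sets being
disjoint, $|\cM|\le\alpha^n$.
\end{proof}

\subsection{A Proof of Theorem~\ref{th:saddle}}\label{sec:saddle}

\begin{proof}[Lower Bound]
Let $\cU=\cX^{\cS}$ be the set of functions from $\cS$ to $\cX$. For each
nonempty $\cA\subseteq\cY$ choose $u_\cA\in\cU$ such that
$\cY_{u_\cA(s),s}\subseteq\cA$ for all $s\in\cF(\cA)$, and define
\[
a(u,s)=\sum_{\cA:\ u_\cA=u,\ s\in\cF(\cA)}\mu(\cA),\qquad
b(u,y)=\sum_{\cA:\ u_\cA=u,\ y\in\cA}\mu(\cA).
\]
By \eqref{eq:P2} and \eqref{eq:P1}, $\sum_u a(u,s)\ge\alpha$ and
$\sum_u b(u,y)\le1$. If $y\in\cY_{u(s),s}$, then every $\cA$ counted in
$a(u,s)$ contains $y$, so $a(u,s)\le b(u,y)$. Define $P^\star_{U,X|S}$ by
\[
P^\star_{U|S}(u|s)=\frac{a(u,s)}{\sum_{u'}a(u',s)},\qquad X=U(S).
\]
For every $P_S$ and every $P_{Y|U,X,S}$ allowed in \eqref{eq:Phi}, we have
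$Y\in\cY_{U(S),S}$ almost surely. Thus, almost surely,
\[
0<P^\star_{U|S}(U|S)\le a(U,S)/\alpha\le b(U,Y)/\alpha .
\]
Taking logarithms and expectations,
\[
H(U|S)\ge\log\alpha+\mathbb E\bigl[-\log b(U,Y)\bigr]\ge\log\alpha+H(U|Y),
\]
where the last step is Gibbs' inequality, which applies because
$\sum_ub(u,y)\le1$. Since $I(U;Y)-I(U;S)=H(U|S)-H(U|Y)$, the right inequality
in \eqref{eq:saddle} follows.
\end{proof}

For the left inequality we use the weighted form of Hall's marriage theorem, a
special case of Gale's supply-demand theorem \cite{gale}. Its usual derivation
from the max-flow min-cut theorem is recalled in Appendix~\ref{app:hall}.

\begin{lemma}\label{le:hall}
Let $p\ge0$ and $w\ge0$ be functions on finite sets $\cZ$ and $\cY$, and let
$\cY_z\subseteq\cY$ be nonempty for each $z\in\cZ$. If
$p(\{z:\cY_z\subseteq\cA\})\le w(\cA)$ for all $\cA\subseteq\cY$, then there
is a transition law $V(y|z)$ that vanishes for $y\notin\cY_z$ and satisfies
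$\sum_zp(z)V(y|z)\le w(y)$ for all $y$.
\end{lemma}

\begin{proof}[Upper Bound]
Take $\pi$ and $\nu$ from Lemma~\ref{le:dual}, let $P_S=\pi$, and fix any
$P_{U,X|S}$. Factor it as $P_{U|S}\times P_{X|U,S}$, choosing
$P_{X|U,S}(\cdot|u,s)$ arbitrarily where it is not determined. For $u\in\cU$
put $p_u(x,s)=\pi(s)P_{X|U,S}(x|u,s)$. For every $\cA\subseteq\cY$,
\[
p_u\bigl(\{(x,s):\cY_{x,s}\subseteq\cA\}\bigr)
\le\pi\bigl(\cF(\cA)\bigr)\le\alpha\,\nu(\cA).
\]
Lemma~\ref{le:hall}, with $\cZ=\cX\times\cS$ and $w=\alpha\nu$, thus provides
some $V_u\in\mathscr P(W)$ with $p_uV_u\le\alpha\nu$ pointwise. In
\eqref{eq:Phi} choose $P_{Y|U=u,X,S}=V_u$, and write
\[
K_u(y|s)=\sum_xP_{X|U,S}(x|u,s)\,V_u(y|x,s).
\]
Then $\pi K_u=p_uV_u\le\alpha\nu$. If $P_U(u)>0$, then also
$P_{Y|U=u}=P_{S|U=u}K_u$, and hence
\begin{align*}
D(P_{Y|U=u}\|\nu)
&\le D(P_{S|U=u}K_u\,\|\,\pi K_u)+\log\alpha\\
&\le D(P_{S|U=u}\|\pi)+\log\alpha,
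\end{align*}
the second step being the data-processing inequality for relative entropy.
Averaging over $u$ with respect to $P_U$ gives
\[
I(U;Y)+D(P_Y\|\nu)\le I(U;S)+\log\alpha .
\]
As $D(P_Y\|\nu)\ge0$, the left inequality in \eqref{eq:saddle} follows.
\end{proof}

\section{Summary}\label{sec:summary}

Bracher and Lapidoth's positivity condition, capacity formula, and cardinality
bound all follow from the program \eqref{eq:P1}--\eqref{eq:P2}, which plays
for the Gelfand-Pinsker channel the role that fractional packing plays for the
state-less one.
\begin{itemize}
\item A primal solution gives the list code and an optimal auxiliary variable.
Under \eqref{eq:pos}, every rate below $\log\alpha$ is achieved by codes in
which only a bounded number of final inputs depend on the feedback.
\item A dual solution gives a worst state distribution and the bound
$|\cM|\le\alpha^n$, which holds at every blocklength.
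\item Condition \eqref{eq:pos} guarantees that $\alpha>1$ and that a list can
be resolved. Lemma~\ref{le:list} does not require it, which explains why the
formula can be positive on a channel whose capacity is zero
\cite[Remark~2.5]{BL}.
\end{itemize}
The further results of \cite{BL}, on causal SI, on conveying the states, and
on cost constraints, have not been treated here.

\appendix

\section{A Proof of Lemma~\ref{le:hall}}\label{app:hall}

Form a network with an arc of capacity $p(z)$ from the source to each $z$, an
arc of infinite capacity from $z$ to each $y\in\cY_z$, and an arc of capacity
$w(y)$ from each $y$ to the sink. Consider a cut of finite capacity, and let
$\cA$ be the part of $\cY$ on the source's side. Every $z$ with
$\cY_z\not\subseteq\cA$ must be on the sink's side, so the capacity of the cut
is at least
\[
p(\{z:\cY_z\not\subseteq\cA\})+w(\cA)\ge p(\cZ).
\]
The largest value of a flow equals the least capacity of a cut \cite{FF}, so
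some flow $\varphi$ saturates all arcs leaving the source. Set
$V(y|z)=\varphi(z,y)/p(z)$ if $p(z)>0$, and let $V(\cdot|z)$ be any PMF on
$\cY_z$ otherwise. \qed

\section{Analysis of Remark~\ref{re:card} and Example~\ref{ex:five}}
\label{app:extra}

\begin{proof}[Proof of Remark~\ref{re:card}]
Adding the constraint $t\ge0$ does not change $\alpha$. The program then has
nonnegative variables and $|\cS|+|\cY|$ further constraints, so it has a basic
optimal solution with at most $|\cS|+|\cY|$ nonzero variables. One of them is
$t$. For this $\mu$, the variable $U$ in the lower bound of
Section~\ref{sec:saddle} takes only the values $u_\cA$ with $\mu(\cA)>0$, of
which there are at most $|\cS|+|\cY|-1$.
\end{proof}

\begin{proof}[Analysis of Example~\ref{ex:five}]
The sets $\cY_{x,s}$ are the edges of a pentagon, and each edge belongs to two
states. The only edge that meets both edges of state $s$ is $\{s+2,s+3\}$.
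Since every state $s'$ has two edges, \eqref{eq:pos} holds.

We have $\cF(\{i-1,i,i+1\})=\cS\setminus\{i\}$, so weight $1/3$ on each of
these five triples shows that $\alpha\ge4/3$. Conversely, for $|\cA|\le1$,
$|\cA|=2$, $|\cA|=3$, and $|\cA|\ge4$, the size of $\cF(\cA)$ is at most $0$,
$2$, $4$, and $5$, respectively. Thus $|\cF(\cA)|\le\frac43|\cA|$ in every
case. Summing \eqref{eq:P2} over $s$ and \eqref{eq:P1} over $y$ now gives
\[
5\alpha\le\sum_\cA\mu(\cA)\,|\cF(\cA)|
\le\tfrac43\sum_\cA\mu(\cA)\,|\cA|\le\tfrac43\cdot5 .
\]
Hence $\alpha=4/3$, and Theorem~\ref{th:coding} applies.
\end{proof}

\end{document}
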